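# STRONG MEASURE ZERO SETS AND A BOUNDING GAME

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of a theorem of Goldstern, Judah and Shelah. Relative to ZFC, each of the following is consistent with $2^{\aleph_0}=\aleph_2$ and the absence of Cohen reals over $L$:

1. The strong measure zero sets are exactly the sets of size at most $\aleph_1$, and a generalized Sierpiński set exists.
2. The strong measure zero ideal is closed under unions of $\aleph_1$ sets and has a member of size $\aleph_2$.

## §0. Introduction

Cohen reals are the usual means of producing Borel's strong measure zero sets. Goldstern, Judah and Shelah [9] showed that one can do without them: with $\mathfrak c=\aleph_2$ and no Cohen reals, the ideal of these sets can be $\mathfrak c$-additive, and it may or may not have a member of size $\mathfrak c$. This note gives a shorter route to both of their models.

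**0.1 Definition:** A set $X\subseteq\mathbb R$ has *strong measure zero* if, for any positive reals $\varepsilon_n$, it can be covered by intervals $I_n$ of length at most $\varepsilon_n$. These sets form the ideal $\mathcal S$, and $\mathbf{Add}(\mathcal S)$ says that $\mathcal S$ is closed under unions of fewer than $\mathfrak c$ sets. A *generalized Sierpiński set* is a set of size $\mathfrak c$ that meets each null set in fewer than $\mathfrak c$ points.

**0.2 Remark:** As usual, binary expansions let us replace $\mathbb R$ by $2^\omega$. Let $\nu$ be an $\omega$-sequence of finite binary strings.

- $\nu$ *covers* $X$ if each $x\in X$ extends some $\nu(n)$.
- For $g\in\omega^\omega$, $\nu$ is *$g$-small* if $|\nu(n)|\ge g(n)$ for all $n$.
- A set $W$ of such sequences is *fine* if it has a $g$-small member for every $g$.

Thus $X\in\mathcal S$ iff the sequences covering $X$ form a fine set.

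Corazza [7] first obtained a model of $\mathfrak c=\aleph_2$ in which $\mathcal S=[\mathbb R]^{\le\aleph_1}$. The first theorem adds a generalized Sierpiński set.

**0.3 Theorem** ([9, 0.15]): Con(ZFC) implies the consistency of

ZFC + $\mathfrak c=\aleph_2$ + $\mathcal S=[\mathbb R]^{\le\aleph_1}$ + no real is Cohen over $L$ + a generalized Sierpiński set exists.

Pawlikowski [13] obtained $\mathbf{Add}(\mathcal S)$ with $\mathfrak b<\mathfrak c$ by a finite support iteration, which adds Cohen reals. The second theorem avoids them.

**0.4 Theorem** ([9, 0.16 and 0.11]): Con(ZFC) implies the consistency of

ZFC + $\mathfrak b<\mathfrak d=\mathfrak c=\aleph_2$ + $\mathbf{Add}(\mathcal S)$ + no real is Cohen over $L$ + $\mathcal S$ has a member of size $\mathfrak c$.

The proofs rest on three statements about fine sets:

- A strong measure zero set has a fine set of covers in some intermediate model (4.1).
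- One tree forcing merges all such sets of covers (3.5).
- A suitably bounding forcing adds no new point to the set they cover (2.3).

In [9] the third statement is the hard one. It is proved for a single iterand and then again, by a long construction, for limit stages (3.5–3.8 there). Here its hypothesis is a game which passes to countable support iterations, so one compactness argument handles an entire tail. The game replaces the fusion orders $\le_n$ and $\le_{F,n}$ and the preservation theorem for $\omega^\omega$-bounding. Each of our iterations alternates two fixed forcings, so the bookkeeping and the stationary sets of [9] also disappear. To exclude Cohen reals in 0.4 we keep the original route through P-points.

The ingredients have the following sources. The ideas behind 2.3, 3.4, 3.5, 4.1 and the end of 4.4 come from [9] (2.29–2.30, 2.22, 2.32, 3.1 and 0.11, respectively, in the arXiv numbering). The reduction to a property of tails is explicit in Bartoszyński and Shelah [3], who refer to [9] and [1, 8.2.14] for the case of strongly bounding Axiom A iterands. Chapman and Schürz [6] adapt [9] to inaccessible cardinals, using fusion for the whole iteration. Our game is a form of Jech's weak distributivity game [10]. Its iteration theorem is Baumgartner's fusion argument [4] in game form; Rosłanowski and Shelah [14] iterate related games at an inaccessible cardinal. That one forcing can serve all $g$ at once is seen in [2], for Miller's infinitely equal forcing [11].

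**0.5 Notation:** We write $q\ge p$ when $q$ is stronger than $p$, and say that $q$ *extends* $p$. All iterations $\langle P_\alpha,Q_\alpha:\alpha<\delta\rangle$ have countable support. A condition $p$ has countable domain, and $p(\alpha)$ is read as the weakest condition off that domain. We have $q\ge p$ iff $q{\restriction}\alpha\Vdash q(\alpha)\ge p(\alpha)$ for all $\alpha$. The generic filter on $P_\alpha$ is $G_\alpha$, and $V_\alpha=V[G_\alpha]$.

## §1. Standard facts

We quote the following general results on iterations (see [15, Ch. III], [8], and [4, §5]).

**1.1 Fact:** Assume CH. Consider an iteration of length $\omega_2$ whose iterands are forced to be proper and of size at most $\mathfrak c$.

1. $P_{\omega_2}$ is proper and $\aleph_2$-cc. CH holds in $V_\alpha$ for $\alpha<\omega_2$, and $\mathfrak c\le\aleph_2$ in $V_{\omega_2}$.
2. Each $P_{\omega_2}$-name for a real is equivalent to a $P_\beta$-name for some $\beta<\omega_2$. If $\mathrm{cf}(\delta)=\omega_1$, each real of $V_\delta$ lies in some $V_\alpha$ with $\alpha<\delta$.
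3. For $\delta<\omega_2$, the model $V_{\omega_2}$ is a generic extension of $V_\delta$ by a countable support iteration, in the sense of $V_\delta$, of the remaining iterands.

A *P-point* is a nonprincipal ultrafilter $\mathcal U$ on $\omega$ such that any countably many members of $\mathcal U$ almost contain a single member of $\mathcal U$. P-points exist under CH. A forcing *preserves P-points* if each ground model P-point generates an ultrafilter in the extension.

**1.2 Fact:**

1. (Galvin, Shelah; see [1, §4.4].) Let $\mathcal U$ be a P-point. Suppose that in round $n$ player I plays $B_n\in\mathcal U$, player II plays a finite $a_n\subseteq B_n$, and II wins if $\bigcup_n a_n\in\mathcal U$. Then I has no winning strategy.
2. (Miller [12].) Rational perfect set forcing is proper, has size $\mathfrak c$, adds an unbounded real and preserves P-points.
3. (Blass and Shelah [5, 4.1].) An iteration of proper forcings that preserve P-points also preserves P-points.

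## §2. A bounding game

**2.1 Definition:** Let $P$ be a forcing notion. A condition *confines* a name if it forces that name into some finite set from the ground model. A set $A\subseteq P$ is *rich* if each name for an ordinal is confined by some member of $A$. By the axiom of choice, the same then holds for names for elements of any ground model set.

The *bounding game* starts from a condition $p_0$. In round $n$, player OFFER plays a rich set $A_n$ of extensions of $p_n$, and player PICK chooses $p_{n+1}\in A_n$. OFFER wins if some condition extends all the $p_n$.

We call $P$ *strategically bounding* if OFFER has a winning strategy from every $p_0$.

**2.2 Fact:**

1. A strategically bounding forcing is $\omega^\omega$-bounding and proper.
2. Random real forcing is strategically bounding.

Proof: (1) Let OFFER follow a winning strategy. Given a name $\dot f$ for an element of $\omega^\omega$, let PICK confine $\dot f(n)$ in round $n$. An upper bound of the play forces a ground model bound on $\dot f$.

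For properness, take a countable elementary submodel $N$ containing $P$, $p_0$ and the strategy. Playing inside $N$, PICK can confine each name for an ordinal in $N$ to a finite subset of $N$. An upper bound of the play is $N$-generic.

(2) Conditions are Borel sets of positive measure. OFFER plays
$$A_n=\{q\subseteq p_n:\mu(q)>\mu(p_0)/2\}.$$
Up to a null set, $p_n$ is a countable union of conditions deciding a given name, and some finite subunion belongs to $A_n$. So $A_n$ is rich. Finally, $\bigcap_n p_n$ has measure at least $\mu(p_0)/2$. ∎

**2.3 Lemma:** Let $P$ be strategically bounding and let $W\in V$ be fine. Then $P$ forces that every point of $2^\omega$ covered by all members of $W$ belongs to $V$.

Proof: Suppose $p\Vdash\dot x\in2^\omega\setminus V$. We find $\nu\in W$ and an extension of $p$ forcing that $\nu$ does not cover $\dot x$.

Let $A$ be any rich set of extensions of $p$. For each $y\in2^\omega\cap V$, some member of $A$ confines the first place where $\dot x$ and $y$ differ. This member forces $y{\restriction}m\not\subseteq\dot x$ for some $m$. By compactness, finitely many of these strings $y{\restriction}m$ cover $2^\omega$. So we can fix a number $k(A)$ and conditions $q(A,\eta)\in A$ such that
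$$q(A,\eta)\Vdash\eta\not\subseteq\dot x\qquad\text{for all binary strings }\eta\text{ of length }k(A).$$

Consider the plays from $p$ in which OFFER follows a fixed winning strategy and PICK always answers $A$ by some $q(A,\eta)$. PICK has finitely many options in each round, so only finitely many sets $A$ occur in round $n$ of these plays. Let $g(n)$ be the largest of their numbers $k(A)$, and take a $g$-small $\nu\in W$.

Now let PICK answer $A_n$ by $q(A_n,\nu(n){\restriction}k(A_n))$. An upper bound of this play forces $\nu(n)\not\subseteq\dot x$ for all $n$. ∎

To iterate the game, we first combine finitely many rich sets.

**2.4 Lemma:** In any iteration, let $p\in P_\delta$ and let $F\subseteq\delta$ be finite. For $\alpha\in F$, suppose $p{\restriction}\alpha$ forces that $\dot A_\alpha\subseteq Q_\alpha$ is a rich set of extensions of $p(\alpha)$. Then the following set is rich:
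$$\{q\ge p:\ q{\restriction}\alpha\Vdash q(\alpha)\in\dot A_\alpha\text{ for all }\alpha\in F\}.$$

Proof: For $\beta\le\delta$, let $A^\beta\subseteq P_\beta$ be the corresponding set for $p{\restriction}\beta$ and $F\cap\beta$. We show by induction that $A^\beta$ is rich. This is trivial for $\beta=0$. Let $\beta>0$, and let $\tau$ be a $P_\beta$-name for an ordinal. One of two cases applies.

*Case 1: $\beta=\alpha+1$ with $\alpha\in F$.* There are $P_\alpha$-names $\dot v$ and $\dot a$ such that $p{\restriction}\alpha$ forces: "$\dot v\in\dot A_\alpha$, $\dot a$ is a finite set of ordinals, and $\dot v\Vdash\tau\in\dot a$". Choose $u\in A^\alpha$ confining $\dot a$. Then $u^\frown\dot v$ belongs to $A^\beta$ and forces $\tau$ into a finite union of finite sets.

*Case 2: $F\cap[\alpha,\beta)=\emptyset$ for some $\alpha<\beta$.* Let $D$ be the set of extensions of $p{\restriction}\beta$ that decide $\tau$. Their restrictions to $\alpha$ are dense above $p{\restriction}\alpha$. So there is a $P_\alpha$-name $\dot r$ for a member of $D$ such that $p{\restriction}\alpha\Vdash\dot r{\restriction}\alpha\in G_\alpha$. Choose $u\in A^\alpha$ and a finite $E\subseteq D$ with $u\Vdash\dot r\in E$.

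Put $q{\restriction}\alpha=u$. For $\xi\in[\alpha,\beta)$, let $q(\xi)$ name $r(\xi)$ if $\dot r=r\in E$, and the weakest condition if $\dot r\notin E$. Since $E$ is finite, $q$ has countable support.

Let $\alpha\le\xi\le\beta$ and $s\ge q{\restriction}\xi$. Strengthening only $s{\restriction}\alpha$, we can make it force $\dot r=r$ and extend $r{\restriction}\alpha$, for some $r\in E$. It then forces that $q$ and $r$ agree from $\alpha$ on, so the strengthened $s$ extends $r{\restriction}\xi$.

For $\xi<\beta$, this shows that the conditions forcing $q(\xi)\ge p(\xi)$ are dense above $q{\restriction}\xi$. Hence $q\ge p{\restriction}\beta$, and so $q\in A^\beta$. For $\xi=\beta$, it shows that $E$ is predense above $q$. Hence $q$ confines $\tau$. ∎

**2.5 Theorem:** An iteration of strategically bounding forcings is strategically bounding.

Proof: When a condition $p_n$ appears, OFFER enumerates its domain. Let $F_n$ consist of the first $n$ elements of each of $\mathrm{dom}(p_0),\dots,\mathrm{dom}(p_n)$. These finite sets increase to $\bigcup_n\mathrm{dom}(p_n)$.

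If $\alpha$ first appears in $F_m$, OFFER fixes a $P_\alpha$-name for a winning strategy on $Q_\alpha$ from $p_m(\alpha)$. This starts an auxiliary play, in which the moves of PICK will be $p_{m+1}(\alpha),p_{m+2}(\alpha),\dots$.

In round $n$, for each $\alpha\in F_n$, let $\dot A_\alpha$ name the next offer in the auxiliary play. OFFER plays the set that 2.4 assigns to $p_n$, $F_n$ and these names. Whatever PICK chooses, $p_{n+1}{\restriction}\alpha$ forces that $p_{n+1}(\alpha)$ is a legal reply to $\dot A_\alpha$. So the hypothesis of 2.4 holds again in the next round.

At the end, for $\alpha\in\bigcup_nF_n$, let $q(\alpha)$ name an upper bound of the $p_n(\alpha)$ if there is one, and the weakest condition otherwise. We check by induction that $q{\restriction}\alpha$ extends every $p_n{\restriction}\alpha$. Limit steps and coordinates outside $\bigcup_nF_n$ are immediate. If the claim holds at $\alpha\in\bigcup_nF_n$, then $q{\restriction}\alpha$ forces that the $p_n(\alpha)$ increase, and that the auxiliary play is legal and follows a winning strategy. So it forces that an upper bound exists, and the claim holds at $\alpha+1$. ∎

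## §3. Trees with full nodes

We now define a forcing $PT$. It has one of the forcings $PT_H$ of [9] as a dense subset. We need three things from it:

(a) It is strategically bounding.

(b) It preserves P-points.

(c) It merges the fine sets of the ground model.

**3.1 Definition:** Consider trees of finite sequences $t$ in which each entry $t(i)$ is a binary string of length $i+1$. A node of such a tree is *full* if all its possible immediate successors belong to the tree. $PT$ consists of the nonempty trees in which every node has a full extension. Smaller trees are stronger.

For $t\in T$, let $T[t]$ be the condition consisting of the nodes of $T$ comparable with $t$. A generic filter determines a branch $b$ running through all its trees.

**3.2 Definition and Fact:** A *fusion* starts from a condition $T_0$ and the set $F_0=\{\emptyset\}$. In step $n$ we choose, for every $t\in F_n$, a condition $S_t\ge T_n[t]$ and a full node $u_t\supseteq t$ of $S_t$. We then put
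$$T_{n+1}=\bigcup_{t\in F_n}S_t[u_t],\qquad F_{n+1}=\{\text{immediate successors of the }u_t,\ t\in F_n\}.$$

By induction, $F_n$ is a finite set of pairwise incomparable nodes of length at least $n$, and every node of $T_n$ is comparable with one of them. This has two consequences.

1. $T_{n+1}\ge T_n$, and $\{S_t:t\in F_n\}$ is predense above $T_{n+1}$.
2. The *limit* $\bigcap_nT_n$ consists of the initial segments of the nodes $u_t$. It is therefore a condition, and its full nodes are exactly the $u_t$.

For $t\in F_n$ we say that $u_t$ has *rank* $n$. There are finitely many full nodes of each rank, and each branch of the limit passes through exactly one of each rank.

**3.3 Lemma:** $PT$ is strategically bounding.

Proof: OFFER builds a fusion. In round $n$, OFFER plays the set of all trees $T_{n+1}$ obtainable in step $n$. After the move of PICK, OFFER fixes choices $S_t,u_t$ that produce the chosen tree. The offered set is rich by 3.2(1), since every $S_t$ can be chosen to decide a given name. The limit is an upper bound of the play. ∎

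**3.4 Lemma:** $PT$ preserves P-points.

Proof: Let $\mathcal U$ be a P-point, $T$ a condition and $\dot x$ a name for an element of $2^\omega$. We find an extension of $T$ forcing that $\dot x$ is constant on a member of $\mathcal U$.

Call $S$ *$i$-good* if there is $B(S)\in\mathcal U$ such that, for each finite $a\subseteq B(S)$, some extension of $S$ forces $\dot x$ to have constant value $i$ on $a$. Every $S$ is $0$-good or $1$-good: decide $\dot x$ along an increasing sequence of extensions of $S$, and use that the resulting function is constant on a member of $\mathcal U$.

If a condition is not $0$-good, then none of its extensions is. Hence there are $T_0\ge T$ and $i<2$ such that all extensions of $T_0$ are $i$-good.

Let player I in 1.2(1) build a fusion from $T_0$. In round $n$, I plays $\bigcap_{t\in F_n}B(T_n[t])$. After the reply $a_n$, I chooses each $S_t$ to force that $\dot x$ has constant value $i$ on $a_n$. This strategy is not winning, so $\bigcup_na_n\in\mathcal U$ in some play that follows it. By 3.2(1), the limit of the corresponding fusion forces that $\dot x$ is constant on $\bigcup_na_n$. ∎

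**3.5 Lemma:** Let $g\in\omega^\omega\cap V$. Then $PT$ forces that there is a $g$-small sequence $\sigma$ with the following property: every $W\in V$ that is fine in $V$ has a member $\nu$ each of whose terms extends a term of $\sigma$.

Proof: Starting from an arbitrary condition, run a fusion in which the full nodes of rank $n$ have length at least $g(n)$. Let $T$ be its limit. If $u$ is the full node of $T$ of rank $n$ on the generic branch $b$, put $\sigma(n)=b(|u|)$. Then $T$ forces that $\sigma$ is $g$-small. We show that it also forces the stated property.

Let $W$ be fine and $S\ge T$. We may assume that $S$ is itself the limit of a fusion. Choose $\nu\in W$ such that $\nu(n)$ is longer than every full node of $S$ of rank $2n$. Prune $S$ by keeping, at each such node $u$, only the successor
$$u^\frown\langle\nu(n){\restriction}(|u|+1)\rangle.$$
The surviving nodes of odd rank are still full, so the result is a condition.

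This condition forces that, for each $n$, the branch $b$ passes through a full node $u$ of $S$ with $b(|u|)\subseteq\nu(n)$. Since $u$ is also full in $T$, the string $b(|u|)$ is a term of $\sigma$. ∎

## §4. The two models

Assume $V=L$. Iterate for $\omega_2$ steps, using $PT$ at the even stages, which include all limit stages. At the odd stages use

- random real forcing, for the first model;
- rational perfect set forcing, for the second.

Each iterand is computed in the model at hand. By 1.2, 2.2 and 3.3, Fact 1.1 applies to both iterations.

**4.1 Lemma:** In $V_{\omega_2}$, let $X_i\in\mathcal S$ for $i<\omega_1$. Then for arbitrarily large limit ordinals $\delta<\omega_2$ there are sets $W_i\in V_\delta$, fine in $V_\delta$, such that every member of $W_i$ covers $X_i$.

Proof: Work in $V$, with names $\dot X_i$ that are forced to be in $\mathcal S$. For $\alpha<\omega_2$, let the $P_\alpha$-names $\dot g_{\alpha,\xi}$ ($\xi<\omega_1$) list $\omega^\omega\cap V_\alpha$. Choose a name $\dot\nu_{i,\alpha,\xi}$ for a $\dot g_{\alpha,\xi}$-small sequence covering $\dot X_i$. By 1.1(2) there is $c(\alpha)<\omega_2$ such that, for all $i$ and $\xi$, we may take this to be a $P_{c(\alpha)}$-name.

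There are arbitrarily large $\delta<\omega_2$ of cofinality $\omega_1$ that are closed under $c$. For such $\delta$, the set
$$W_i=\{\dot\nu_{i,\alpha,\xi}[G_\delta]:\alpha<\delta,\ \xi<\omega_1\}$$
belongs to $V_\delta$. It is fine there, because each function in $\omega^\omega\cap V_\delta$ appears before stage $\delta$. ∎

**4.2 Corollary:** Both models satisfy $\mathbf{Add}(\mathcal S)$ and $\mathfrak c=\aleph_2$.

Proof: Given $X_i\in\mathcal S$ ($i<\omega_1$) and $g\in\omega^\omega$, take $\delta$ as in 4.1 with $g\in V_\delta$. The forcing at stage $\delta$ is $PT$. Let $\sigma$ be the $g$-small sequence given by 3.5 over $V_\delta$.

For each $i$ there is $\nu\in W_i$ whose terms all extend terms of $\sigma$. As $\nu$ covers $X_i$, so does $\sigma$. Hence $\bigcup_iX_i\in\mathcal S$.

In particular, all sets of size $\aleph_1$ are in $\mathcal S$. Since $2^\omega$ is not, 1.1(1) gives $\mathfrak c=\aleph_2$. ∎

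**4.3 Proof of 0.3:** Consider the first model. Let $X\in\mathcal S$, and take $\delta$ and a fine set $W\in V_\delta$ of covers of $X$ from 4.1. By 1.1(3) and 2.5, the final model is a strategically bounding extension of $V_\delta$. So 2.3 gives $X\subseteq V_\delta$, and therefore $|X|\le\aleph_1$. Together with 4.2, this shows $\mathcal S=[\mathbb R]^{\le\aleph_1}$.

The whole iteration is $\omega^\omega$-bounding by 2.5 and 2.2, so no real is Cohen over $L$.

Any $\aleph_1$ Borel null sets have codes in a single $V_\alpha$ with $\alpha<\omega_2$, and a later random real avoids them all. List the Borel null sets as $N_\alpha$ ($\alpha<\omega_2$). We can then choose distinct points $x_\alpha\notin\bigcup_{\beta<\alpha}N_\beta$, and these form a generalized Sierpiński set. ∎

**4.4 Proof of 0.4:** Consider the second model. By 4.2 it satisfies $\mathbf{Add}(\mathcal S)$ and $\mathfrak c=\aleph_2$. Any $\aleph_1$ functions in $\omega^\omega$ lie in a single $V_\alpha$ with $\alpha<\omega_2$, and a later stage adds a function that none of them dominates. So $\mathfrak d=\aleph_2$.

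Fix a P-point $\mathcal U$ of $L$. By 3.4 and 1.2 it still generates an ultrafilter, so no subset of $\omega$ splits all its members. A Cohen real over $L$ would split them all, so there is none.

Likewise $\mathfrak b=\aleph_1$. Otherwise, since $|\mathcal U|=\aleph_1$, there would be a partition of $\omega$ into finite intervals such that each member of $\mathcal U$ meets almost all of them. The union of every second interval would then split all members of $\mathcal U$.

Finally, let $D$ be the set of eventually zero sequences. The space $2^\omega\setminus D$ is homeomorphic to $\omega^\omega$, so it is not a union of fewer than $\mathfrak d=\aleph_2$ compact sets. List its compact subsets as $K_\alpha$ ($\alpha<\omega_2$), and choose distinct points
$$x_\alpha\in 2^\omega\setminus\Big(D\cup\bigcup_{\beta<\alpha}K_\beta\Big).$$
Given $g$, use the even terms of a $g$-small sequence to cover $D$. The points left uncovered form some $K_\beta$, which contains at most $\aleph_1$ of the $x_\alpha$. By 4.2, the odd terms can be chosen to cover these. So $\{x_\alpha:\alpha<\omega_2\}$ is a strong measure zero set of size $\mathfrak c$. ∎
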